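\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\cC}{\EuScript{C}}
\newcommand{\cD}{\EuScript{D}}
\newcommand{\cJ}{\EuScript{J}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cW}{\EuScript{W}}
\newcommand{\sSet}{s\EuScript{S}et}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\we}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\cof}{\rightarrowtail}

\begin{document}

\title{Universal Homotopy Theories without Reedy Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger showed that any functor from a small category $\cC$ to a model
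category extends to a left Quillen functor on simplicial presheaves,
and that the category of such extensions is contractible. This note
gives a short proof from the model category axioms. The theory of
Reedy categories and cosimplicial resolutions is replaced by a single
pushout square, repeated countably many times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Presheaves of sets are what one gets by freely adding colimits to a
small category $\cC$. Dugger \cite{D1} found the counterpart of this
fact for Quillen's model categories \cite{Q}: simplicial presheaves
form the universal model category $U\cC$ built from $\cC$. This is the
main result of \cite{D1}, and it underlies the later description of
homotopy theories by generators and relations \cite{D2}. Our purpose is
to give it a more elementary proof.

The original argument translates the problem into the Dwyer--Kan theory
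of cosimplicial resolutions \cite{DK}, and then quotes the facts it
needs from \cite{H} and \cite{Ho}. Behind those quotations stands the
Reedy model structure. One builds a resolution degree by degree, by
factoring a map from a latching object to a matching object. A second
induction, over the matching objects, shows that the result has the
right homotopy type. Finally one converts conditions on latching objects
into statements about inclusions of simplicial sets. Later accounts of
resolutions, such as \cite[Section 2.4]{Ba}, rest on the same foundation.

All of this can be dropped. We regard $U\cC$ as the category of
presheaves of \emph{sets} on $\cC\times\Delta$, and use two
observations.
\begin{enumerate}[(1)]
\item A colimit-preserving functor from any presheaf category to a model
category can be replaced by one which takes monomorphisms to
cofibrations and has weakly equivalent values on the representables.
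One attaches a cell for each element of a presheaf, and repeats. No
degrees, degeneracies, latching objects or matching objects are
involved.
\item For simplicial presheaves, such a functor is left Quillen as soon
as it takes the projections $\Delta^n\to\Delta^0$, tensored with
representables, to weak equivalences.
\end{enumerate}

The contribution of this note is the construction in (1), together with
its use here. It is patterned on Quillen's small object argument,
although it needs neither smallness nor generating cofibrations. In
effect it produces a projectively cofibrant replacement of a diagram.
Such replacements are classical in cofibrantly generated model
categories \cite[Section 11.6]{H}; in general model categories, diagrams
are usually resolved by passing to a category of simplices of the nerve,
as in \cite{CS} and \cite{R}. We know of no reference for the direct
construction below. The other ingredients are not new. Observation (2)
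is essentially \cite[Proposition 3.6.8]{Ho}, which we reprove, and our
final zig-zag is the usual one for showing that cofibrant approximations
are unique \cite[Chapter 14]{H}.

\medskip

We now state the result precisely. Let $U\cC=\sSet^{\cC^{op}}$, with the
Bousfield--Kan model structure \cite[p.~314]{BK}, in which weak
equivalences and fibrations are defined objectwise. Let
$r\colon\cC\to U\cC$ be the Yoneda embedding. Given a model category
$\cM$ and a functor $\gamma\colon\cC\to\cM$, a \textbf{factorization} of
$\gamma$ consists of
\begin{enumerate}[(i)]
\item a Quillen pair $L:U\cC\rightleftarrows\cM:R$, and
\item a natural weak equivalence $\eta\colon Lr\we\gamma$.
\end{enumerate}
Factorizations are the objects of a category $\Fact(\gamma)$, whose maps
are the natural transformations $L\to L'$ commuting with $\eta$ and
$\eta'$.

\begin{thm}[{Dugger \cite[Propositions 1.1 and 2.3]{D1}}]
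\label{th:main}
For every functor $\gamma$ from a small category $\cC$ to a model
category $\cM$, the category $\Fact(\gamma)$ is nonempty and
contractible. In fact it has an object $Z$, an endofunctor $Q$, and
natural transformations
\[ \mathrm{Id}\longleftarrow Q\longrightarrow \mathrm{const}_Z. \]
\end{thm}

The category $\Fact(\gamma)$ may be large, but the last assertion gives
contractibility under either of the usual conventions. It contracts the
nerve formed in a larger universe. It also shows that each small
subcategory lies in a small one with contractible nerve: adjoin $Z$,
and close up under $Q$ and the components of the two transformations.

\subsection{Organization of the paper}
Section~\ref{se:cells} gives the construction and states the two
observations. Section~\ref{se:univ} deduces the theorem, and then shows
that the same method works without functorial factorizations. The two
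observations are proved in Section~\ref{se:proofs}.

\subsection{Notation and terminology}
As in \cite{D1}, model categories have all small limits and colimits,
and (except in (\ref{se:nonfun})) functorial factorizations. We freely
use that cofibrations and trivial cofibrations are closed under
coproducts, pushouts and sequential composition. Recall that a map of
simplicial sets is a fibration if and only if it has the right lifting
property for horn inclusions, and a trivial fibration if and only if it
has this property for all monomorphisms.

For a small category $\cD$ we write $\Pre(\cD)$ for the category of
presheaves of sets, and identify an object $d$ with the presheaf it
represents. An \textbf{element} of a presheaf $F$ is a pair consisting
of an object $d$ and a map $x\colon d\to F$.

For $c\in\cC$ and $K\in\sSet$, let $rc\otimes K$ be the simplicial
presheaf $b\mapsto\cC(b,c)\times K$. The functor $K\mapsto rc\otimes K$
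preserves monomorphisms and is left adjoint to evaluation at $c$. Under
the identification $U\cC=\Pre(\cC\times\Delta)$ the representables are
the objects $rc\otimes\Delta^n$, and $rc=rc\otimes\Delta^0$.

\section{Resolving colimit-preserving functors}
\label{se:cells}

This section sets up our two tools. The first applies to presheaves on
any small category, and the second concerns only simplicial sets.

\medskip

We need one fact from ordinary category theory, the universal property
of presheaves; see \cite[Theorem 4.51]{K}.

\begin{prop}
\label{pr:kan}
Let $\cD$ be small and $\cM$ cocomplete. Restriction to the
representables is an equivalence from the category of colimit-preserving
functors $\Pre(\cD)\to\cM$ to the category of functors $\cD\to\cM$.
Each colimit-preserving $L$ has a right adjoint $R$, given by
$(RY)(d)=\cM(L(d),Y)$.
\end{prop}

Now let $\cM$ be a model category and let $L\colon\Pre(\cD)\to\cM$
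preserve colimits. We construct a sequence $L_0\to L_1\to\cdots$ of
colimit-preserving functors over $L$, starting with the constant functor
$L_0=\emptyset$. Given $L_k\to L$, factor its component at each object
$d$ of $\cD$ as a cofibration followed by a weak equivalence,
\[ L_k(d)\cof P_k(d)\we L(d), \]
and define $L_{k+1}(F)$ to be the pushout
\[ \xymatrix@C=3.5pc{
 {\displaystyle\coprod_{x\colon d\to F}} L_k(d) \ar[r]^-{(L_k(x))}\ar[d]
     & L_k(F)\ar[d] \\
 {\displaystyle\coprod_{x\colon d\to F}} P_k(d) \ar[r] & L_{k+1}(F).
} \]
We say that $L_{k+1}(F)$ is obtained from $L_k(F)$ by attaching one
\textbf{cell} for each element of $F$. Attaching any set of these cells
is a cofibration.

The square is natural in $F$. Each functor $F\mapsto F(d)$ preserves
colimits, so the two left corners do, and hence so does $L_{k+1}$. The
composites $P_k(d)\to L(d)\xrightarrow{L(x)}L(F)$ extend $L_k\to L$ to a
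natural transformation $L_{k+1}\to L$. This completes the inductive
step. Put
\[ QL=\colim_k L_k, \]
a colimit-preserving functor with a map $q\colon QL\to L$. If the
objects $P_k(d)$ are chosen using the functorial factorization of $\cM$,
then every step is functorial in $L$. Thus $Q$ is a functor and $q$ is
natural in $L$.

\begin{prop}
\label{pr:cells}
For any colimit-preserving functor $L\colon\Pre(\cD)\to\cM$,
\begin{enumerate}[(a)]
\item $QL$ takes monomorphisms to cofibrations, and
\item $q\colon QL(d)\to L(d)$ is a weak equivalence for every $d\in\cD$.
\end{enumerate}
\end{prop}

Part (a) holds because a subpresheaf uses a subset of the cells. Part
(b) holds because at every stage the cell of the identity of $d$
restores the correct homotopy type. The details are in
(\ref{ad:cells}).

The second tool is proved in (\ref{ad:horn}).

\begin{lemma}
\label{le:horn}
Suppose that $H\colon\sSet\to\cM$ preserves colimits, takes
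monomorphisms to cofibrations, and takes each map $\Delta^n\to\Delta^0$
to a weak equivalence. Then $H$ takes horn inclusions to trivial
cofibrations.
\end{lemma}

\section{The universal property}
\label{se:univ}

In this section we place $\Fact(\gamma)$ inside a category with a
terminal object. The functor $Q$ carries the larger category back into
$\Fact(\gamma)$, and this gives existence and contractibility together.

\medskip

Take $\cD=\cC\times\Delta$. Let $T\colon U\cC\to\cM$ be the
colimit-preserving extension of the functor $(c,[n])\mapsto\gamma c$.
Suppose $L\colon U\cC\to\cM$ preserves colimits. By
Proposition~\ref{pr:kan}, and since $[0]$ is terminal in $\Delta$,
natural transformations $\eta\colon Lr\to\gamma$ correspond bijectively
to natural transformations $L\to T$. The components of the latter at the
representables are
\[ L(rc\otimes\Delta^n)\longrightarrow L(rc)
   \stackrel{\eta}{\longrightarrow}\gamma c. \]
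Let $\cW$ be the category of colimit-preserving functors $L$ equipped
with a map $L\to T$ which is a weak equivalence at every representable.
Its morphisms are the maps over $T$, so $T$ is a terminal object.

\begin{lemma}
\label{le:W}
Every factorization of $\gamma$ belongs to $\cW$. Conversely, an object
of $\cW$ which takes monomorphisms to cofibrations is a factorization.
\end{lemma}

\begin{proof}
Let $(L,R,\eta)$ be a factorization. The inclusion of a vertex gives a
map $rc\to rc\otimes\Delta^n$, which by adjointness has the left lifting
property for objectwise fibrations. So $L$ takes this map, and therefore
also its retraction $rc\otimes\Delta^n\to rc$, to a weak equivalence.
Hence $L\in\cW$.

Now suppose that $L\in\cW$ takes monomorphisms to cofibrations, and let
$R$ be the right adjoint from Proposition~\ref{pr:kan}. The map $\eta$
is a weak equivalence by the case $n=0$ of the definition of $\cW$. For
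each $c$, the functor $H(K)=L(rc\otimes K)$ preserves colimits and takes
monomorphisms to cofibrations. It takes $\Delta^n\to\Delta^0$ to a weak
equivalence, by two-out-of-three over $\gamma c$. By
Lemma~\ref{le:horn} it takes horn inclusions to trivial cofibrations.
Its right adjoint $Y\mapsto(RY)(c)$ therefore preserves trivial
fibrations and fibrations. These are defined objectwise in $U\cC$, so
$R$ is right Quillen.
\end{proof}

Note that the maps between two factorizations are the same in
$\Fact(\gamma)$ as in $\cW$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $L\in\cW$, then $QL\to L\to T$ is a factorization, by
Proposition~\ref{pr:cells} and Lemma~\ref{le:W}. In particular $Z=QT$ is
a factorization, and $Q$ restricts to an endofunctor of
$\Fact(\gamma)$. For a factorization with structure map
$\theta\colon L\to T$, consider
\[ L\xleftarrow{\ q\ }QL\xrightarrow{\ Q\theta\ }QT. \]
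Both maps lie over $T$, the second by the naturality of $q$, and both
are natural in $L$. This is the required zig-zag.
\end{proof}

\begin{remark}
The existence of cosimplicial resolutions is now a consequence rather
than an ingredient: by \cite[Proposition 3.4]{D1}, the objects
$QT(rc\otimes\Delta^n)$ form one. The price of the simpler argument is
that these objects are large. The Reedy construction needs only finite
limits and colimits in each degree, whereas ours uses infinite colimits.
\end{remark}

\subsection{Doing without functorial factorizations}
\label{se:nonfun}
The proof of Proposition~\ref{pr:cells} allows arbitrary choices of the
objects $P_k(d)$, with no compatibility between them. So we can remove
one of the standing hypotheses of \cite{D1}.

\begin{prop}
Do not assume that the factorizations in $\cM$ are functorial. Then
$\Fact(\gamma)$ is still nonempty, and every functor from a small
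category $\cJ$ to $\Fact(\gamma)$ is joined to a constant functor by a
zig-zag of two natural transformations. Thus the nerve of
$\Fact(\gamma)$ is weakly contractible.
\end{prop}

\begin{proof}
Write the functor as $j\mapsto L^j$. Form $\cJ^+$ by adjoining a
terminal object $\infty$, and extend to a functor $\cJ^+\to\cW$ by
putting $L^\infty=T$. For $j\in\cJ^+$ and $F\in\Pre(\cD)$, let
$j\boxtimes F$ be the presheaf $(i,d)\mapsto\cJ^+(i,j)\times F(d)$ on
$\cJ^+\times\cD$. The functor $j\boxtimes-$ preserves colimits,
monomorphisms and representables. By Proposition~\ref{pr:kan} there is a
colimit-preserving functor $N\colon\Pre(\cJ^+\times\cD)\to\cM$ with
$N(j\boxtimes F)\cong L^j(F)$, naturally in $j$ and $F$.

Construct $QN\to N$, and put $\tilde L^j(F)=QN(j\boxtimes F)$. By
Proposition~\ref{pr:cells} and Lemma~\ref{le:W}, each
$\tilde L^j\to L^j\to T$ is a factorization. The zig-zag is
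$L^j\leftarrow\tilde L^j\to\tilde L^\infty$, and taking $\cJ$ empty
shows that a factorization exists. For the last assertion, any map from
a finite simplicial set to the nerve factors through the nerve of a
small subcategory, and so is null-homotopic.
\end{proof}

\section{The proofs}
\label{se:proofs}

It remains to verify Proposition~\ref{pr:cells} and Lemma~\ref{le:horn}.

\subsection{Section 2: Attaching cells}
\label{ad:cells}

\begin{proof}[Proof of Proposition~\ref{pr:cells}]
(a) Let $F\subseteq G$. The elements of $F$ form a subset of the
elements of $G$, and attaching just their cells to $L_k(G)$ produces
$L_k(G)\amalg_{L_k(F)}L_{k+1}(F)$. The map
\[ L_k(G)\amalg_{L_k(F)}L_{k+1}(F)\longrightarrow L_{k+1}(G) \]
attaches the remaining cells, so it is a cofibration. Put
$A_k=L_k(G)\amalg_{L_k(F)}QL(F)$. Then $A_k\to A_{k+1}$ is a pushout of
the displayed map. Since $A_0=QL(F)$ and $\colim_k A_k=QL(G)$, the map
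$QL(F)\to QL(G)$ is a sequential composite of cofibrations.

(b) In forming $L_{k+1}(d)$, attach first the cell of the element
$\mathrm{id}\colon d\to d$. Its attaching map is the identity of
$L_k(d)$, so the result is $P_k(d)$. Attaching the other cells gives a
cofibration $P_k(d)\to L_{k+1}(d)$. We obtain a sequence of cofibrations
over $L(d)$,
\[ L_0(d)\cof P_0(d)\cof L_1(d)\cof P_1(d)\cof L_2(d)\cof\cdots, \]
whose colimit is $QL(d)$. Each $P_k(d)\to L(d)$ is a weak equivalence,
so each cofibration $P_k(d)\to P_{k+1}(d)$ is trivial. Their composite
$P_0(d)\to QL(d)$ is then a trivial cofibration as well, and
$QL(d)\to L(d)$ is a weak equivalence by two-out-of-three.
\end{proof}

\subsection{Section 2: Horns}
\label{ad:horn}

\begin{proof}[Proof of Lemma~\ref{le:horn}]
Call a simplicial set $K$ \emph{acyclic} if $H(K)\to H(\Delta^0)$ is a
weak equivalence. Simplices are acyclic, and $H$ takes an inclusion
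between acyclic simplicial sets to a trivial cofibration. The horn
$\Lambda^n_v$ is the union of $n$ faces of $\Delta^n$ containing the
vertex $v$. So it suffices to show that any union of $p\geq1$ faces
containing $v$, of any dimensions and not necessarily distinct, is
acyclic.

We use induction on $p$, the case $p=1$ being the hypothesis. For $p>1$
write the union as $K\cup\sigma$, where $\sigma$ is the last face and
$K$ is the union of the others. Both $K$ and $K\cap\sigma$ are unions of
$p-1$ faces containing $v$, so they are acyclic. Hence
$H(K\cap\sigma)\to H(\sigma)$ is a trivial cofibration, and so is its
pushout $H(K)\to H(K\cup\sigma)$. Therefore $K\cup\sigma$ is acyclic.
\end{proof}

\end{document}
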